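# Resolvability of the Gaussian Channel: Exact Exponents with Applications to Constellations, Strong Data Processing and Wiretap Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately a constrained input can reproduce the capacity-achieving output distribution of the Gaussian channel. Four constraints are treated: the number of mass points, the peak amplitude, the size of an equiprobable codebook, and the entropy. For each we find the exact exponent of the smallest error, in total variation and in relative entropy, at every signal-to-noise ratio $S$. We also find the number of mass points needed in $E_\gamma$ as $\gamma\downarrow1$. As a consequence, the best $N$-point constellation falls short of capacity by
$$\left(\frac{\sqrt{1+2S}-1}{\sqrt{1+2S}+1}\right)^{2N+o(N)}.$$
This answers a question of Wu and Verdú. The other constraints close the gaps in the known bounds on peak-limited capacity and on the Gaussian strong data processing curve. The same exponents govern the Gaussian wiretap channel.

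## I. Introduction

Channel resolvability, which goes back to Wyner [1] and to Han and Verdú [2], asks how much randomness an input needs in order to imitate a given output distribution. Liu, Cuff and Verdú [3], [4] posed the question in the $E_\gamma$ metric. They proved a one-shot bound for random codebooks and showed that it gives the right rate as the number of channel uses grows. For a fixed number of uses, the best accuracy attainable with a given amount of randomness has remained unknown even for the Gaussian channel.

For that channel the approximation error in relative entropy is also the gap to capacity. The problem has therefore appeared in several forms.

- **Cardinality.** Wu and Verdú [5] used Gauss quadrature to obtain a gap $O((S/(1+S))^{2N})$ with $N$ points, and raised the question of the optimal exponent. Ma, Wu and Yang [6] corrected the lower bound in [5] and found the exponent up to a constant factor.
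- **Amplitude.** Polyanskiy and Wu [7] showed that a peak constraint $A$ costs $e^{-\Theta(A^2)}$, with different constants in the two directions.
- **Equiprobable signaling.** Sun and van Tilborg [8] showed that equiprobable constellations approach capacity. We know of no converse that identifies the optimal speed.
- **Information.** Calmon, Polyanskiy and Wu [9] considered inputs carrying at most $R$ nats. They placed the gap between $\exp(-c_1e^{4R})$ and $\exp(-c_2e^{R})$.

We find the exact exponent in all four problems. The key step is a change of scale and an exponential tilt of the input. After it, an output error of $r^m$, for an explicit $r<1$, is essentially equivalent to matching the first $2m$ moments of a standard Gaussian. All four constraints then become questions about quadrature.

Several tools are borrowed. Gauss quadrature was brought to this problem in [5]. Rescaled Gauss–Hermite rules were used for integration with Gaussian kernels in [10], [11]. Testing a quadrature against squared polynomials is classical. The use of a topological argument to obtain equal weights follows [12], [13]. What is new is the choice of scale at which the upper and lower bounds meet, and the resulting exponents.

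## II. Preliminaries

### A. Channel and Metrics

Logarithms are natural. Let $g_v$ be the $\mathcal N(0,v)$ density and $G$ the standard normal law. The channel is $Y=X+Z$ with $Z\sim G$. Fix $S>0$. The target is $\pi_Y=g_{1+S}$, and an input law $\mu$ produces the output density $f_\mu=\mu*g_1$. For $\gamma\ge1$ put
$$E_\gamma(f\|\pi_Y)=\int(f-\gamma\pi_Y)^+,\qquad \delta_1(\mu)=E_1(f_\mu\|\pi_Y),\qquad \delta_2(\mu)=\sqrt{D(f_\mu\|\pi_Y)}.$$
Pinsker's inequality gives $\delta_1\le\delta_2$. Since the noise is symmetric,
$$\mu(|x|>T)\le2\pi_Y(|y|>T)+2\delta_1(\mu).\tag{1}$$
Characteristic functions show that $\delta_1(\mu)\to0$ forces $\mu\to\mathcal N(0,S)$ weakly.

For $p\in\{1,2\}$ define
$$\kappa_p=\frac1{\sqrt{1+pS}},\qquad r_p=\frac{1-\kappa_p}{1+\kappa_p},\qquad \theta_p=(1+S)\kappa_p>1.\tag{2}$$
We drop the subscript when $p$ is fixed. For $d$ channel uses the target is $\pi_Y^{\otimes d}$ and $|\cdot|$ is the Euclidean norm. Implied constants may depend on $S$, $d$ and any fixed $\epsilon$. Unless stated otherwise, $d=1$.

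### B. Hermite Polynomials

Let $h_k$ be the orthonormal polynomials of $G$. Put $\psi_k=h_k\sqrt{g_1}$ and $K_n=\sum_{k\le n}h_k^2$. We use four classical facts [14], [15].

**(H1)** $th_k=\sqrt{k+1}\,h_{k+1}+\sqrt k\,h_{k-1}$, $\;h_k'=\sqrt k\,h_{k-1}$, and $|h_k(t)|\le e^{t^2/4}$.

**(H2)** Mehler's formula: for $0<\rho<1$,
$$\sum_k\rho^k\psi_k(u)\psi_k(v)=\frac1{\sqrt{2\pi(1-\rho^2)}}\exp\left(-\frac{(1+\rho^2)(u^2+v^2)-4\rho uv}{4(1-\rho^2)}\right).$$

**(H3)** The Plancherel–Rotach asymptotics give, uniformly on $|t|\le(2-\epsilon)\sqrt n$,
$$K_n(t)g_1(t)=(1+o(1))\frac{\sqrt{4n-t^2}}{2\pi}.$$

**(H4)** The Gauss rule $G_m$ puts mass $1/K_{m-1}(t)=1/(mh_{m-1}(t)^2)$ at each zero $t$ of $h_m$. These zeros lie in $[-2\sqrt m,2\sqrt m]$, and none is a zero of $h_{m+1}$. The rule agrees with $G$ on polynomials of degree below $2m$, and no even moment of $G_m$ exceeds that of $G$.

By (H4), $\int e^{(1-1/m)t^2/2}dG_m\le\sqrt m$, and hence
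$$\int e^{t^2/2}\,dG_m\le e^2\sqrt m.\tag{3}$$
Cauchy–Schwarz with the weight $k+1+u^2$ gives $\|\psi_k\|_1=O((k+1)^{1/4})$.

Set $\tilde h_k(t)=h_k(\sqrt2\,t)$. Then
$$|\tilde h_k(t)|\le e^{t^2/2},\qquad \int|\tilde h_k|\,dG=O((k+1)^{1/4}).\tag{4}$$
The $\tilde h_k$ are orthonormal for the density $e^{-t^2}/\sqrt\pi$. By (4), every polynomial $q=\sum c_k\tilde h_k$ therefore satisfies
$$|c_k|\le\sqrt2\int|q|\,dG.\tag{5}$$

### C. The Tilted Input

Put $\lambda=\theta/S$ and $t=\sqrt\lambda\,x$. We regard a measure in either variable. The *tilt* of $\mu$ is $\eta=\chi\mu$, where
$$\chi(t)=\frac{\sqrt\lambda\,g_1(t)}{g_S(x)}=\sqrt\theta\,e^{-(1-1/\theta)t^2/2}.$$
The tilt of $\mathcal N(0,S)$ is $G$. On $\mathbb R^d$ we take products of $\chi$, of $G$ and of the $\tilde h_k$.

**Proposition 1.**

1. *With $a=\sqrt{2\lambda}$, $b=\sqrt{2/(p\theta)}$ and a const $c_0>0$,*
$$g_S(x)g_1(y-x)\pi_Y(y)^{1/p-1}=c_0\sum_kr^{k/2}\psi_k(ax)\psi_k(by).\tag{6}$$
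2. *Let $\nu$ be a finitely supported positive measure on $\mathbb R^d$, of total mass $|\nu|$. Suppose its tilt $\eta$ agrees with $G$ on polynomials of total degree below $2m$, and $\int e^{|t|^2/2}d\eta\le m^{O(1)}$. Then $\big||\nu|-1\big|$ and $\delta_p(\nu/|\nu|)$ are at most $m^{O(1)}r^m$.*
3. *Let $\delta_p(\mu)\le r^M$ and $n=\lfloor M-\sqrt M\rfloor$. As $M\to\infty$, the tilt $\eta$ of $\mu$ satisfies, uniformly over polynomials $Q$ of degree at most $n$,*
$$\int Q^2d\eta=(1+o(1))\int Q^2dG.\tag{7}$$

*Proof.* 1) Take $\rho=\sqrt r$ in (H2). Then $(1+\rho^2)/(1-\rho^2)=1/\kappa$ and $\rho/(1-\rho^2)=\sqrt{pS}/2$. Both sides of (6) are multiples of the exponential of the quadratic form
$$-\frac{1+S}{2S}x^2+xy-\frac{1+pS}{2p(1+S)}y^2.$$

2) Let $\ell_k=\int\tilde h_k\,d(\eta-G)$. Note that $\psi_k(ax)/g_S(x)$ is a fixed multiple of $\tilde h_k(t)\chi(t)$. Integrating (6) against $\nu(dx)/g_S(x)-dx$ gives
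$$(f_\nu-\pi_Y)\pi_Y^{1/p-1}=c_1\sum_kr^{k/2}\ell_k\psi_k(by).$$
In dimension $d$ the same holds with multi-indices, the power of $r$ being half the total degree.

The terms of total degree below $2m$ vanish. In the others, $|\ell_k|$ and $\|\psi_k\|_p$ are polynomially bounded in the degree, by (4). Hence $\|f_\nu/\pi_Y-1\|_{L^p(\pi_Y)}\le m^{O(1)}r^m$. This bounds $\big||\nu|-1\big|$, so a bound of the same form holds after normalization. For $p=2$, use $D\le\chi^2$.

3) Define $\ell_k$ as above, and let $\phi_k(y)=\pi_Y(y)^{1/p-1}\psi_k(by)$. For $p=1$ we have $|\phi_k|\le1$.

For $p=2$, multiply (6) by $\psi_k(ax)$ and integrate over $x$. Since $|\psi_k|\le1$, this gives $r^{k/2}|\psi_k(by)|=O(\sqrt{\pi_Y(y)})$. Thus $\|\phi_k\|_\infty=O(r^{-k/2})$, while $\int\phi_k^2\pi_Y=1/b$.

In both cases, multiply (6) by $\psi_k(by)/g_S(x)$. Integrate over $y$, and then against $\mu-\mathcal N(0,S)$, to get
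$$\int(f_\mu-\pi_Y)\phi_k\,dy=c_2\,r^{k/2}\ell_k,\qquad c_2>0.$$
For $p=1$ the left side is at most $2\delta_1$ in absolute value. For $p=2$ write
$$f_\mu-\pi_Y=2\sqrt{\pi_Y}\,(\sqrt{f_\mu}-\sqrt{\pi_Y})+(\sqrt{f_\mu}-\sqrt{\pi_Y})^2.$$
As $\int(\sqrt{f_\mu}-\sqrt{\pi_Y})^2\le\delta_2^2$, the left side is $O(\delta_2+r^{-k/2}\delta_2^2)$.

So $|\ell_k|=O(r^{M-n})$ for all $k\le2n$. Applying (5) to $q=Q^2$ shows that the relative error in (7) is $O(nr^{\sqrt M})$. ∎

## III. Achievability and Converse Bounds

As in [3], a *codebook of size $L$* is an input uniformly distributed on $L$ points, with repetitions allowed.

**Theorem 2.** *Fix $S>0$ and $p\in\{1,2\}$. Under each constraint in the table,*
$$\inf_\mu\delta_p(\mu)=r_p^{(1+o(1))m^*}\qquad\text{as }m^*\to\infty.$$

| Constraint | $m^*$ |
|---|---|
| (a) at most $N$ mass points | $N$ |
| (b) amplitude at most $A$ | $\theta_pA^2/(4S)$ |
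| (c) codebook of size $L$ | $(\theta_p/2)\log L$ |
| (d) entropy at most $R$ | $\pi e^{2R}/(2e\theta_p)$ |

*Cases (b) and (c) hold, with the same $m^*$, for every fixed number $d$ of channel uses.*

*Remark 3.* In total variation, the best codebook has error $L^{-\beta+o(1)}$, where $\beta=\operatorname{artanh}(\kappa_1)/\kappa_1>1$ does not depend on $d$. For codewords drawn independently from $\mathcal N(0,S)$, the central limit theorem applied to the output probability of a half-line gives an error of order at least $L^{-1/2}$. Optimal codebooks thus more than double the random coding exponent.

*Proof of Achievability.* **Cases (a) and (d).** Let $\nu$ be the measure with tilt $G_m$, and let $\mu=\nu/|\nu|$. Explicitly, $\mu$ has an atom at $t\sqrt{S/\theta}$ for each zero $t$ of $h_m$, with mass proportional to $G_m(\{t\})e^{(1-1/\theta)t^2/2}$. By (3) and Proposition 1, $\delta_p(\mu)\le m^{O(1)}r^m$. This proves (a).

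By (H3) and (H4), each atom with $|x|\le m^{1/4}$ has mass $(1+o(1))\pi g_S(x)/\sqrt{\lambda m}$. By (1), the remaining atoms have total mass $e^{-\Omega(\sqrt m)}$. There are at most $m$ of them, so they contribute $o(1)$ to the entropy. The support has radius $O(\sqrt m)$, so (1) and weak convergence give $\int x^2d\mu\to S$. Therefore
$$H(\mu)=\tfrac12\log\frac{2e\theta m}{\pi}+o(1),$$
which proves (d).

**Cases (b) and (c).** We construct a codebook in $\mathbb R^d$ whose tilt matches moments exactly, up to normalization.

*Step 1: a sampling inequality.* Let $\eta_0=(G_m+G_{m+1})/2$. We claim that every univariate polynomial $q$ of degree at most $2m$ satisfies
$$\int|q|\,dG\le2\sqrt{m+1}\int|q|\,d\eta_0.\tag{8}$$
Since $h_m$ and $h_{m+1}$ are coprime, we can write $q=Uh_m+Vh_{m+1}$ with $\deg U\le m$ and $\deg V<m$. At the nodes of $G_{m+1}$ we have $U=q/h_m$, so (H4) gives
$$\int U^2dG=(m+1)\sum_tG_{m+1}(\{t\})^2q(t)^2\le(m+1)\Big(\int|q|\,dG_{m+1}\Big)^2.$$
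At the nodes of $G_m$ we have $V=q/h_{m+1}$ and, by (H1), $(m+1)h_{m+1}^2=mh_{m-1}^2$. So the same bound holds for $V$ with $G_m$. Cauchy–Schwarz now gives (8).

*Step 2: restriction to a ball.* Fix $\epsilon>0$ and let $B=\{t\in\mathbb R^d:|t|^2\le4(1+\epsilon)m\}$. Let $\mathcal P$ be the space of polynomials of total degree below $2m$, with the norm $\|q\|=\int|q|\,dG$. Applying (4) and (5) in each coordinate gives
$$|q(t)|\le m^{O(1)}\|q\|\,e^{|t|^2/2},\qquad q\in\mathcal P.\tag{9}$$
Outside $B$ this bound gains a factor $e^{-cm}$ for some $c>0$. To see this, use (H2) on the diagonal with $\rho=(1-z)/(1+z)$. For total degree at most $2m$ and $t\notin B$,
$$\tilde h_k(t)^2e^{-|t|^2}\le(1-\rho^2)^{-d/2}\exp\big(4m(\operatorname{artanh}z-(1+\epsilon)z)\big),$$
and the exponent is negative for small fixed $z>0$.

Let $\eta_1$ be the restriction of $\eta_0^{\otimes d}$ to $B$. By (3), the discarded part contributes at most $m^{O(1)}e^{-cm}\|q\|$ to the integral of $|q|$. Using (8) in each coordinate, we obtain for $q\in\mathcal P$ and large $m$
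$$\Big|\int q\,d(\eta_1-G)\Big|\le m^{O(1)}e^{-cm}\|q\|,\qquad \|q\|\le m^{O(1)}\int|q|\,d\eta_1.\tag{10}$$

*Step 3: equal weights.* Let $\nu_1$ have tilt $\eta_1$. It has $J\le(2m+1)^d$ atoms. Proposition 1, applied to $\eta_0^{\otimes d}$, shows that $|\nu_1|\le2$ for large $m$. Take any integer $L\ge e^{2(1+2\epsilon)m/\theta}$.

Regard $u\in[-\frac12,\frac12]^J$ as a function on the atoms. Lay the masses of $(1+u)\nu_1$ end to end in a fixed order, cut them into $L$ equal pieces, and move each piece to its barycenter. Call the result $\nu^u$, and its tilt $\eta^u$.

The measure $\nu^u$ is a multiple of a codebook of size $L$ in $B$, and its points and mass depend continuously on $u$. Fewer than $J$ pieces meet more than one atom. Hence $\nu^u-(1+u)\nu_1$ has total variation norm at most $6J/L$.

Define a linear functional on $\mathcal P$ by
$$\Lambda_u(q)=\int q\chi\,d\big(\nu^u-(1+u)\nu_1\big)+\int q\,d(\eta_1-G).$$
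On $B$, (9) gives $|q\chi|\le m^{O(1)}e^{2(1+\epsilon)m/\theta}\|q\|$. Together with (10), this yields
$$|\Lambda_u(q)|\le e^{-c'm}\int|q|\,d\eta_1$$
for some $c'>0$ and all large $m$. By the Hahn–Banach theorem, the linear system
$$\int qv\,d\eta_1=-\Lambda_u(q),\qquad q\in\mathcal P,$$
has a solution $v\in\mathbb R^J$ with $\|v\|_\infty\le e^{-c'm}$. Its solution $v(u)$ of least Euclidean norm is continuous in $u$, and $\|v(u)\|_\infty\le\sqrt Je^{-c'm}\le\frac12$.

Brouwer's theorem gives a point $u=v(u)$. There,
$$\int q\,d(\eta^u-G)=\Lambda_u(q)+\int qu\,d\eta_1=0\qquad\text{for all }q\in\mathcal P.$$
Moreover,
$$\int e^{|t|^2/2}d\eta^u\le\tfrac32\int e^{|t|^2/2}d\eta_1+O\big(Je^{2(1+\epsilon)m/\theta}/L\big)\le m^{O(1)}.$$
By Proposition 1, the normalized codebook has error at most $m^{O(1)}r^m$. Its squared amplitude is at most $4(1+\epsilon)mS/\theta$. Letting $\epsilon\downarrow0$ proves (b) and (c). ∎

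*Proof of the Converse.* Projection onto one coordinate preserves (b) and (c) and does not increase $\delta_p$. So we may take $d=1$.

Suppose $\delta_p(\mu)\le r^M$ with $M\to\infty$, and let $n$ and $\eta$ be as in (7). Since $n\sim M$, it suffices to prove $m^*\ge(1-o(1))n$ in each case.

**Case (a).** If $N\le n$, some nonzero $Q$ of degree at most $n$ vanishes on the support. This contradicts (7).

**Case (b).** For an integer $n_1\in[n/2,n]$, put $j=\lfloor\sqrt{n_1}\rfloor$ and $Q=\sum_{k=n_1-j}^{n_1-1}h_k$. By (H1), the Hermite expansion of $(t-2\sqrt{n_1})Q$ has four nonzero coefficients of size $O(\sqrt n)$, and its other $O(j)$ nonzero coefficients are $O(1)$. Since $\int Q^2dG=j$, (7) gives
$$\int(t-2\sqrt{n_1})^2Q^2d\eta=O(\sqrt n)\int Q^2d\eta.$$
Hence the support of $\eta$ contains a point
$$t=2\sqrt{n_1}+O(n^{1/4}).\tag{11}$$
Taking $n_1=n$ gives $\lambda A^2\ge(4-o(1))n$.

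**Case (c).** We first bound the mass of short intervals. For $|t|\le(2-\epsilon)\sqrt n$, let
$$Q(s)=\sum_{k\le n}h_k(s)h_k(t)/K_n(t).$$
Then $Q(t)=1$ and $\int Q^2dG=1/K_n(t)$. For $|s-t|\le1/n$, (H1) and (H3) give $|Q'(s)|\le\sqrt{nK_n(s)/K_n(t)}=O(\sqrt n)$. So $Q=1+o(1)$ on this interval.

By (7), the interval has $\eta$-mass at most $(1+o(1))/K_n(t)$. Undoing the tilt and using (H3), we get, uniformly in this range of $t$,
$$\mu\big([x-n^{-2},x+n^{-2}]\big)\le(1+o(1))\frac{2\pi g_S(x)}{\sqrt{\lambda(4n-t^2)}}.\tag{12}$$
Now apply (11) with $n_1=\lfloor(1-2\epsilon)n\rfloor$. The point it provides lies in the range of (12) and has mass at least $1/L$. Since $x^2/(2S)=t^2/(2\theta)$, we obtain $\log L\ge(2/\theta)(1-2\epsilon-o(1))n$. Let $\epsilon\downarrow0$.

**Case (d).** We prove a stronger statement for later use. If $X$ and $X'$ both have law $\mu$ and $\mathbb P[|X-X'|>n^{-2}]\le1/n$, then
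$$I(X;X')\ge\tfrac12\log\frac{2e\theta n}{\pi}-o(1).\tag{13}$$
Let $\mathcal B=\{|x-x'|\le n^{-2},\ |x'|\le n^{1/4}\}$. By (1), $\mathbb P[\mathcal B^c]=O(1/n)$.

On $\mathcal B$, let $w(x,x')$ be the reciprocal of the bound (12) at $x'$, which equals $(1+o(1))\sqrt{\lambda n}/(\pi g_S(x'))$. Off $\mathcal B$, let $w=1/n$. Then $\iint w\,d\mu\,d\mu\le1+1/n$, and the Donsker–Varadhan inequality gives
$$I(X;X')\ge\mathbb E\log w(X,X')-o(1)=\tfrac12\log\frac{2\theta n}{\pi}+\frac{\mathbb E[X'^2\mathbf 1_{\mathcal B}]}{2S}-o(1).$$
Weak convergence implies $\liminf\mathbb E[X'^2\mathbf 1_{\mathcal B}]\ge S$, which proves (13). Taking $X'=X$ proves (d). ∎

For $\gamma>1$, finitely many points can make $E_\gamma$ exactly zero. This one-sided guarantee turns out to cost no more than approximation in total variation.

**Theorem 4.** *For $\gamma\ge1$ and $\varepsilon\ge0$, let $N(\gamma,\varepsilon)$ be the least number of mass points of an input with $E_\gamma(f_\mu\|\pi_Y)\le\varepsilon$. As $\gamma-1+\varepsilon\downarrow0$,*
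$$N(\gamma,\varepsilon)\sim\frac{\log(\gamma-1+\varepsilon)}{\log r_1}.$$

*Proof.* The converse follows from $E_1\le E_\gamma+\gamma-1$ and Theorem 2(a). For achievability, take $p=1$. It suffices to find an $m$-point law with
$$f_\mu\le(1+m^{O(1)}r^m)\pi_Y\quad\text{everywhere}.\tag{14}$$
Indeed, $f_\mu\le\gamma'\pi_Y$ implies $E_\gamma\le(\gamma'-\gamma)^+$.

Let $t_1,\dots,t_m$ be the zeros of $h_m$, and put $y_j=\sqrt2\,t_j/b$. Let $\sigma$ be the restriction of $\mathcal N(0,S)$ to $[-m,m]$.

We use the generalized Gauss quadrature theorem [16, Ch. II]. Suppose $2m$ continuous functions on a compact interval have no nontrivial linear combination with $2m$ zeros. Then their integrals against any positive density are reproduced by a positive measure with $m$ atoms, all interior.

Apply this to $\sigma$ and the functions $e^{y_jx-x^2/2}$ and $xe^{y_jx-x^2/2}$. We get a measure $\nu$, with atoms $x_1,\dots,x_m$, such that $F=(\sigma-\nu)*g_1$ vanishes to second order at each $y_j$.

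We claim that $F\ge0$. The operator $\prod_i(\partial_y-x_i)^2$ sends $F/g_1$ to
$$\int\prod_i(x-x_i)^2e^{xy-x^2/2}\,d\sigma(x)>0.$$
By Rolle's theorem, $F$ has at most $2m$ real zeros counted with multiplicity. These are the double zeros $y_j$, so $F$ has constant sign. It is positive for large $y$ because the atoms are interior.

It follows that $\nu*g_1\le\pi_Y$. Evaluating this at $y=(1+S)x_i/S$ gives $\nu(\{x_i\})=O(g_S(x_i))$. Hence $\int d(\sigma+\nu)/g_S=O(m)$. By (6), in the variable $t=by/\sqrt2$,
$$F=g_1(t)\Phi(t),\qquad \Phi=\sum_kr^{k/2}v_k\tilde h_k,\qquad |v_k|=O(m).$$
The function $\Phi$ vanishes at the nodes of $G_m$. By (H4), (3) and (4),
$$\int F\,dy=\frac{\sqrt2}{b}\sum_{k\ge2m}r^{k/2}v_k\int\tilde h_k\,d(G-G_m)\le m^{O(1)}r^m.$$
Thus $|\nu|=|\sigma|-\int F\ge1-m^{O(1)}r^m$, and $\mu=\nu/|\nu|$ satisfies (14). ∎

## IV. Application to Signal Constellations

From now on $p=2$. Write
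$$C=\tfrac12\log(1+S),\qquad \alpha=\log\frac1{r_2}=\operatorname{arccosh}\Big(1+\frac1S\Big),\qquad \theta=\frac{1+S}{\sqrt{1+2S}}.$$

**Theorem 5.** *Among inputs with $\mathbb E X^2\le S$, the infimum of $C-I(X;Y)$ under the constraints (a), (b), (c) and (d) is, respectively,*
$$e^{-(2\alpha+o(1))N},\qquad e^{-(\theta\alpha/(2S)+o(1))A^2},\qquad L^{-\theta\alpha+o(1)},\qquad \exp\Big(-\Big(\frac{\pi\alpha}{e\theta}+o(1)\Big)e^{2R}\Big).$$
*The second and third formulas also hold for $dC-I(X;Y)$ in any fixed dimension $d$, under $\mathbb E|X|^2\le dS$.*

*Proof.* Direct calculation gives
$$dC-I(X;Y)=\delta_2(\mu)^2+\frac{dS-\mathbb E|X|^2}{2(1+S)}.\tag{15}$$
So the converse follows from Theorem 2.

For achievability, fix $S_1>S$ and let $X$ be the input constructed in Theorem 2 for $S_1$. Put $S'=\mathbb E|X|^2/d$. By weak convergence, $S'>S$ eventually. Matching the second moment minimizes relative entropy over centered isotropic Gaussians, so
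$$D(f_\mu\|g_{1+S'}^{\otimes d})\le D(f_\mu\|g_{1+S_1}^{\otimes d}).$$
Let $c=\sqrt{S/S'}<1$. The input $cX$ has power exactly $S$ and satisfies the same constraint as $X$.

Its output is distributed as $c(X+Z)+\sqrt{1-c^2}\,Z'$, with $Z'$ an independent copy of $Z$. This transformation also carries $g_{1+S'}^{\otimes d}$ to $\pi_Y^{\otimes d}$. By data processing and (15), the gap of $cX$ is at most $D(f_\mu\|g_{1+S_1}^{\otimes d})$. Let $S_1\downarrow S$ and use the continuity of (2). ∎

*Remark 6.* At $S=4$ we have $r_2=1/2$ and $\theta=5/3$. The best $N$-point constellation has gap $4^{-N+o(N)}$, whereas the bound in [5] decays as $0.64^N$. The best equiprobable $L$-point constellation has gap $L^{-(5/3)\log2+o(1)}$, an exponent of about $1.155$. Requiring distinct points changes nothing, since repeated points can be separated by an arbitrarily small perturbation. Thus optimizing probabilities gives exponential convergence to capacity, while optimizing positions alone gives only polynomial convergence.

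## V. Application to Strong Data Processing

The strong data processing curve studied in [9] is
$$F_I(R)=\sup\{I(W;Y):\ W\to X\to Y,\ I(W;X)\le R,\ \mathbb EX^2\le S\}.$$
It is the most information that a description of the input carrying $R$ nats can hold about the output.

**Theorem 7.** *As $R\to\infty$,*
$$C-F_I(R)=\exp\Big(-\Big(\frac{\pi\alpha}{e\theta}+o(1)\Big)e^{2R}\Big).$$

*Proof.* For achievability, take $W=X$ and use Theorem 5(d).

For the converse, suppose $C-I(W;Y)\le r^{2M}$ with $M\to\infty$. Since $I(W;Y)=I(X;Y)-I(X;Y|W)$, (15) gives
$$\delta_2(\mu)\le r^M,\qquad I(X;Y|W)\le r^{2M}.$$
Let $X'$ be a conditionally independent copy of $X$ given $W$. Pinsker's inequality and the triangle inequality through $P_{Y|W}$ give
$$\mathbb E\big[E_1\big(\mathcal N(X,1)\,\|\,\mathcal N(X',1)\big)^2\big]\le2I(X;Y|W).$$
The distance inside the expectation is at least $\frac13\min(|X-X'|,1)$. With $n=\lfloor M-\sqrt M\rfloor$, it follows that
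$$\mathbb P[|X-X'|>n^{-2}]\le18n^4r^{2M}\le1/n$$
for large $M$. By data processing and (13),
$$R\ge I(X;X')\ge\tfrac12\log(2e\theta M/\pi)-o(1).$$
Solving for $M$ completes the proof. ∎

## VI. Application to Wiretap Channels

Suppose an eavesdropper observes $Y'=Y+Z'$, where $Z'\sim\mathcal N(0,\tau)$ is independent noise and $\tau>0$. The secrecy capacity is $C_{\rm s}=C-\frac12\log(1+S/(1+\tau))$.

**Corollary 8.** *Under $\mathbb EX^2\le S$ and each of the constraints (a)–(d), the infimum of $C_{\rm s}-[I(X;Y)-I(X;Y')]$ has the asymptotics given in Theorem 5. In particular, its exponent does not depend on $\tau$.*

*Proof.* Let $D=D(P_Y\|g_{1+S})$ and $D'=D(P_{Y'}\|g_{1+S+\tau})$. Applying (15) to both channels shows that the gap equals
$$D-D'+\frac{S-\mathbb EX^2}{2}\Big(\frac1{1+S}-\frac1{1+S+\tau}\Big).$$
The Gaussian logarithmic Sobolev inequality, in the form of entropy decay along the Ornstein–Uhlenbeck semigroup [17], gives $D'\le\frac{1+S}{1+S+\tau}D$. So the gap is at least $\tau D/(1+S+\tau)$, and Theorem 2 gives the converse.

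The inputs built in Theorem 5 have $\mathbb EX^2=S$, and for them the gap is at most $D$. ∎

## VII. Discussion

A single family, the tilted Gauss–Hermite rule with parameter $\theta_p$, attains the optimal exponent for cardinality and entropy. Its amplitude is at most $2\sqrt{mS/\theta_p}$, so it is optimal for that constraint too. The parameter depends on the metric, and in both metrics it differs from the value $\theta=1$ of ordinary Gauss quadrature.

Three questions are left open. We have not determined the subexponential factors. Cases (a) and (d) are solved only in dimension one, since in higher dimensions they involve the geometry of optimal cubature formulas. Finally, our estimates are not uniform in $d$, so they do not cover the transition to the fixed-rate regime of [2]–[4].
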